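\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{lemma}[proposition]{\textbf{Lemma}}
\newtheorem{theorem}[proposition]{\textbf{Theorem}}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{\textbf{Definition}}
\newtheorem{remark}[proposition]{\textbf{Remark}}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\MDH}{{\mathcal M}_{DH}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive real sections from two matrices]{Positive real sections of
the Deligne-Hitchin twistor space from two matrices}
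\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Heller and R\"oser answered a question of Simpson by showing that the
Deligne-Hitchin moduli space of any compact Riemann surface of genus at least
two has irreducible, admissible, $\tau$-positive sections. We give an
elementary proof of their theorem. The sections are written down in terms of
two real $2\times 2$ matrices, and the necessary stability comes from counting
zeros and the maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A solution of Hitchin's self-duality equations \cite{Hi} on a compact Riemann
surface $\Sigma$ consists of a unitary connection $\nabla$ and a Higgs field
$\Phi$ such that all the connections
\[
\nabla+\lambda^{-1}\Phi+\lambda\Phi^*\, ,\qquad \lambda\,\in\,\C^*\, ,
\]
are flat. The moduli space of irreducible solutions is hyper-K\"ahler, so it
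has a twistor space \cite{HKLR}. Following Deligne, Simpson \cite{Si} described
this twistor space in terms of $\lambda$-connections. The resulting
Deligne-Hitchin moduli space $\MDH$ is fibered over $\C P^1$ and carries a real
structure $\tau$. Each solution defines a $\tau$-invariant holomorphic section,
called a \emph{preferred} section, and Simpson asked whether every invariant
section is of this kind \cite[\S~4]{Si}.

Biswas, Heller and R\"oser showed that this is not the case. For the group
$\SL(2,\C)$ they attached a sign to real sections, which is negative for the
preferred ones, and they proved the existence of irreducible admissible
sections of positive sign \cite[Theorem~3.4]{BHR}. Their proof has three
stages. It constructs a stable bundle with a nonzero nilpotent Higgs field,
then solves the nonlinear harmonic map equations near the corresponding flat
unitary connection (by \cite{Ro}, or by deformation theory in the twistor
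space), and finally passes to a Gauss map. Negative sections which are not
preferred were found in \cite{HH}, \cite{He} and \cite{HSW}.

Our aim is a proof of \cite[Theorem~3.4]{BHR} which needs none of these three
stages. The closest earlier idea is a remark of Heller, at the end of the
subsection ``Construction of real sections'' of \cite{He}: a flat connection
with monodromy in $\SL(2,\R)$ gives a positive section, \emph{provided} that
its underlying holomorphic bundle is stable. The remark does not address the
existence of such a connection on a given Riemann surface. One could look for
it by a genericity argument, at the price of the global theory of the moduli
space of flat connections. Instead we write one down. One generator of the
fundamental group is sent to a quarter turn, a second one to
$\diag(e^t,\,e^{-t})$, and all the others to the identity. The contribution of
this note is this example, together with a direct proof that its bundle is
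stable for all but countably many $t$.

The bundles that arise are direct images of line bundles under an unramified
double covering. This is a classical source of stable bundles \cite{NR}. It is
used for Higgs bundles in \cite[\S~7]{HT}, and for $\lambda$-connections in
Huang's proof that $\MDH$ is not algebraic \cite[\S~3]{Hu}. No result from
these papers is needed below, and neither are the existence theorems of
Narasimhan-Seshadri, Hitchin or Donaldson.

Section \ref{sec:DH} contains the definitions. The stability statement is
Proposition \ref{prop:stable} in Section \ref{sec:stable}. In Section
\ref{sec:positive} we deduce the theorem of Biswas, Heller and R\"oser
(Theorem \ref{thm:main}). The sections so obtained have zero Higgs field. We
close with a variant, not needed for the theorem, whose Higgs field is nonzero.

\section{The moduli space $\MDH$ and its sections}\label{sec:DH}

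Throughout, $\Sigma$ is a compact connected Riemann surface of genus
$g_\Sigma\geq 2$, and $\overline\Sigma$ is the conjugate Riemann surface. The
terminology is that of \cite{BHR}.

\subsection{$\lambda$-connections}

Let $E=\Sigma\times\C^2$, with its standard complex volume form. All
connections preserve the volume form, and all endomorphism-valued forms are
trace-free. A gauge transformation $g\colon\Sigma\longrightarrow\SL(2,\C)$
acts by $\nabla.g=g^{-1}\circ\nabla\circ g$. We write $\partial^\nabla$ and
$\dbar^\nabla$ for the $(1,0)$-part and the $(0,1)$-part of $\nabla$.

A \emph{$\lambda$-connection} is a triple $(\dbar,\,D,\,\lambda)$, where
$\dbar$ is a holomorphic structure on $E$ and $D$ is an operator of type
$(1,0)$, subject to the following condition. If $\lambda\neq0$, then
$\dbar+\lambda^{-1}D$ is a flat connection. If $\lambda=0$, then $(\dbar,\,D)$
is an $\SL(2,\C)$-Higgs bundle. The triple is \emph{stable} if all
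$D$-invariant holomorphic line subbundles have negative degree. For
$\lambda\neq0$ this says that the flat connection is irreducible.

The space $\MDH\longrightarrow\C P^1$ is obtained from the moduli spaces of
$\lambda$-connections on $\Sigma$ and on $\overline\Sigma$ by the
identification
\begin{equation}\label{glue}
(\dbar,\,D,\,\lambda)_\Sigma\,\sim\,
(\lambda^{-1}D,\,\lambda^{-1}\dbar,\,\lambda^{-1})_{\overline\Sigma}\, ,
\qquad\lambda\,\in\,\C^*\, .
\end{equation}
A point over $\C^*$ can thus be written as $([\nabla],\,\lambda)$ with $\nabla$
flat. On such points the anti-holomorphic involution $\tau$ of $\MDH$ is given
by
\[
\tau([\nabla],\,\lambda)\,=\,([\overline\nabla],\,-\overline\lambda^{-1})\, .
\]

\subsection{Admissible sections}

A holomorphic section of $\MDH$ is \emph{irreducible} if all its values,
including those at $0$ and $\infty$, are stable. Consider a family of flat
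connections
\begin{equation}\label{family}
\nabla^\lambda\,=\,\nabla+\lambda^{-1}\Phi+\lambda\Psi\, ,
\qquad\lambda\,\in\,\C^*\, ,
\end{equation}
with $\Phi$ of type $(1,0)$ and $\Psi$ of type $(0,1)$. It yields two
holomorphic families
\[
(\dbar^\nabla+\lambda\Psi,\,\lambda\partial^\nabla+\Phi,\,\lambda)_\Sigma
\quad\text{and}\quad
(\partial^\nabla+\mu\Phi,\,\mu\dbar^\nabla+\Psi,\,\mu)_{\overline\Sigma}\, ,
\qquad\lambda,\,\mu\,\in\,\C\, ,
\]
which correspond under \eqref{glue} when $\mu=\lambda^{-1}$. Suppose that every
$\nabla^\lambda$ is irreducible, and that the Higgs bundles
$(\dbar^\nabla,\,\Phi)$ on $\Sigma$ and $(\partial^\nabla,\,\Psi)$ on
$\overline\Sigma$ are stable. Then the two families define an irreducible
holomorphic section of $\MDH$.

\begin{definition}
An irreducible section is \emph{admissible} if it arises in this way. The
family \eqref{family} is then called a \emph{lift} of the section.
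\end{definition}

\subsection{The sign of a real section}

A section $s$ is \emph{$\tau$-real} if
$\tau(s(-\overline\lambda^{-1}))=s(\lambda)$ for all $\lambda$. By continuity
it is enough to check this on $\C^*$.

\begin{definition}\label{def:positive}
An irreducible admissible section with lift $\nabla^\lambda$ is
\emph{$\tau$-positive} if there is a holomorphic family $g(\lambda)$,
$\lambda\in\C^*$, of $\SL(2,\C)$-valued gauge transformations with
\begin{equation}\label{positive}
\nabla^\lambda.g(\lambda)\,=\,\overline{\nabla^{-\overline\lambda^{-1}}}
\qquad\text{and}\qquad
g(\lambda)\,\overline{g(-\overline\lambda^{-1})}\,=\,\Id\, .
\end{equation}
It is \emph{$\tau$-negative} if the same holds with $-\Id$ in place of $\Id$.
\end{definition}

The first equation implies that the section is $\tau$-real. The sign in the
second does not depend on any choice: by irreducibility $g$ is unique up to
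sign, and changing the lift by a family of gauge transformations only
conjugates the product. In \cite{BHR} the sign is defined for the larger class
of irreducible real sections of parity zero. An admissible section has parity
zero, because the single family \eqref{family} serves in both charts.

\section{Stable bundles with real monodromy}\label{sec:stable}

Let $\widetilde\Sigma\longrightarrow\Sigma$ be the universal covering, and let
\[
\Gamma\,=\,\Big\langle a_1,\,b_1,\,\ldots,\,a_{g_\Sigma},\,b_{g_\Sigma}
\ \Big|\ \prod_j\,[a_j,\,b_j]\,=\,1\Big\rangle
\]
be its group of deck transformations. For $t\in\R$ define
$R_t\colon\Gamma\longrightarrow\SL(2,\R)$ by
\[
R_t(a_1)\,=\,\delta\,:=\,\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
R_t(a_2)\,=\,\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},
\]
and $R_t(\gamma)=\Id$ for each of the remaining generators $\gamma$. The
relation is respected because every $b_j$ is sent to $\Id$. Put
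\[
V_t\,=\,(\widetilde\Sigma\times\C^2)/\Gamma\, ,\qquad
\gamma\cdot(z,\,v)\,=\,(\gamma z,\,R_t(\gamma)v)\, .
\]
This is a holomorphic vector bundle on $\Sigma$. The trivial connection
descends to a flat connection $\nabla_t$ on $V_t$, whose $(0,1)$-part is the
holomorphic structure.

\begin{proposition}\label{prop:stable}
For all but countably many $t\in\R$, the holomorphic bundle $V_t$ is stable.
\end{proposition}

\begin{proof}
Call $t$ \emph{exceptional} if $V_t$ has a holomorphic line subbundle $L$ with
$\deg L\geq0$. Let $x,\,y$ be the coordinates on $\C^2$. The slope $x/y$ of the
pull-back of $L$ is a holomorphic map
$f\colon\widetilde\Sigma\longrightarrow\C P^1$ satisfying
\begin{equation}\label{slope}
f\circ a_1\,=\,-1/f\, ,\qquad f\circ a_2\,=\,e^{2t}f\, ,\qquad
f\circ\gamma\,=\,f\, ,
\end{equation}
where $\gamma$ runs through the remaining generators.

The quartic form $x^2y^2$ is invariant under $R_t(\Gamma)$, so its restriction
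to $L$ is a holomorphic section $q$ of $L^{-4}$. The pull-back of $q$ vanishes
exactly where $f\in\{0,\,\infty\}$. By the first equation in \eqref{slope}, $f$
is neither identically $0$ nor identically $\infty$, and hence $q\not\equiv0$.
The number of zeros of $q$ is therefore $-4\deg L\leq0$. Thus $f$ omits the
values $0$ and $\infty$.

Since $\widetilde\Sigma$ is simply connected, we can write $f=\ii e^u$ with $u$
holomorphic. Then \eqref{slope} becomes
\begin{equation}\label{log}
\begin{split}
u\circ a_1&\,=\,-u+2\pi\ii n(a_1)\, ,\\
u\circ a_2&\,=\,u+2t+2\pi\ii n(a_2)\, ,\\
u\circ\gamma&\,=\,u+2\pi\ii n(\gamma)\, ,
\end{split}
\end{equation}
with one integer for each generator. Choosing $L$ and $u$ for every exceptional
$t$, we get a map $t\longmapsto n\in\Z^{2g_\Sigma}$. It suffices to show that
this map is injective.

Suppose that $(t,\,u)$ and $(t',\,u')$ give the same $n$. By \eqref{log}, the
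harmonic function $\im(u-u')$ changes sign under $a_1$ and is invariant under
all other generators. Its absolute value therefore descends to the compact
surface $\Sigma$, and so attains a maximum. By the maximum principle
$\im(u-u')$ is constant, and hence so is $u-u'$. The second line of \eqref{log}
now gives $t=t'$.
\end{proof}

\begin{remark}\label{rem:explicit}
Whatever the complex structure of $\Sigma$, at least one of the two bundles
$V_{\log2}$ and $V_{\log3}$ is stable. Indeed, suppose that $t,\,t'\neq0$ are
exceptional and that $t/t'$ is irrational, and let $(u,\,n)$ and $(u',\,n')$ be
as in \eqref{log}. The function $|\re(t'u-tu')|$ is $\Gamma$-invariant, so
$t'u-tu'$ is constant. For every generator $\gamma\neq a_1$ this gives
$t'n(\gamma)=tn'(\gamma)$, whence $n(\gamma)=0$. But then $|\im u-\pi n(a_1)|$
is $\Gamma$-invariant, so $u$ is constant and $t=0$, a contradiction.
\end{remark}

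\section{Positive real sections of $\MDH$}\label{sec:positive}

\subsection{The existence theorem}

As $R_t$ takes values in $\SL(2,\R)$, the volume form and the complex
conjugation of $\C^2$ descend to a volume form $\Omega$ and an anti-linear
involution $c$ on $V_t$. They satisfy
\[
\Omega(cv,\,cw)\,=\,\overline{\Omega(v,\,w)}\qquad\text{and}\qquad
c\circ\nabla_t\circ c\,=\,\nabla_t\, .
\]
Every smooth $\SL(2,\C)$-bundle on a surface is trivial, because $\SL(2,\C)$ is
simply connected. We may thus identify $(V_t,\,\Omega)$ smoothly with $E$.

The next lemma only unwinds the definitions. For the theorem we need just the
case $\Phi=\Psi=0$, which is the observation from \cite{He} quoted in the
introduction.

\begin{lemma}\label{lem:real}
Let $\nabla^\lambda$ be a family of irreducible flat connections on $V_t$ of
the form \eqref{family}. Assume that $(\dbar^\nabla,\,\Phi)$ is stable and that
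\begin{equation}\label{real}
c\circ\nabla^\lambda\circ c\,=\,\nabla^{-\overline\lambda^{-1}}
\qquad\text{for all }\lambda\in\C^*\, .
\end{equation}
Then $\nabla^\lambda$ is a lift of an irreducible, admissible, $\tau$-positive
section.
\end{lemma}

\begin{proof}
Comparing coefficients in \eqref{real} gives $c\circ\nabla\circ c=\nabla$ and
$c\circ\Psi\circ c=-\Phi$. Let $L$ be a $\Psi$-invariant line subbundle which
is holomorphic on $\overline\Sigma$ with respect to $\partial^\nabla$. Then
$c(L)$ is $\Phi$-invariant and holomorphic on $\Sigma$ with respect to
$\dbar^\nabla$. Conjugating a line bundle and reversing the orientation each
change the sign of the degree, so
$\deg_{\overline\Sigma}L=\deg_\Sigma c(L)<0$. Hence $(\partial^\nabla,\,\Psi)$
is stable, and $\nabla^\lambda$ defines an irreducible admissible section.

Let $\kappa$ be the standard conjugation of $E$, and put $g=c\circ\kappa$. This
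is a complex linear automorphism of $E$ preserving the volume form, with
$\overline g=\kappa\circ c=g^{-1}$. By \eqref{real},
\[
\nabla^\lambda.g\,=\,\kappa\circ c\circ\nabla^\lambda\circ c\circ\kappa
\,=\,\overline{\nabla^{-\overline\lambda^{-1}}}\, .
\]
So both equations in \eqref{positive} hold for the constant family
$g(\lambda)=g$.
\end{proof}

\begin{theorem}[{Biswas, Heller, R\"oser \cite[Theorem~3.4]{BHR}}]
\label{thm:main}
For every compact connected Riemann surface $\Sigma$ of genus at least two,
$\MDH$ has holomorphic sections which are irreducible, admissible and
$\tau$-positive. Moreover, not every $\tau$-real section of $\MDH$ is
preferred.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:stable} we can choose $t>0$ such that $V_t$ is stable.
The only lines preserved by $R_t(a_2)$ are the two coordinate axes, and
$R_t(a_1)$ exchanges them, so $\nabla_t$ is irreducible. Lemma \ref{lem:real}
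therefore applies to the constant family $\nabla^\lambda=\nabla_t$. It gives an
irreducible, admissible, $\tau$-positive section $s_t$. Different values of $t$
give different sections, since $R_t(a_2)$ has trace $2\cosh t$.

Suppose that $s_t$ came from a solution $(\nabla,\,\Phi)$ of the self-duality
equations. Evaluation at $\lambda=0$ would give $\Phi=0$. Evaluation at
$\lambda=1$ would then show that $\nabla_t$ is gauge equivalent to the unitary
connection $\nabla$. This is impossible, because $R_t(a_2)$ has the eigenvalue
$e^t>1$.
\end{proof}

\subsection{Sections with nonzero Higgs field}

The examples of \cite{BHR} have nonzero Higgs field, although the theorem does
not ask for this. Sections with this further property can also be written down
directly, now on the bundle $V_0$.

Let $\epsilon\colon\Gamma\longrightarrow\{\pm1\}$ be the character which is
$-1$ on $a_1$ and $1$ on the other generators. The double covering
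$\widehat\Sigma=\widetilde\Sigma/\ker\epsilon$ of $\Sigma$ has genus
$2g_\Sigma-1>g_\Sigma$. Hence it carries a holomorphic $1$-form
$\varphi\neq0$ which is odd under the covering involution. On
$\widetilde\Sigma$ this means that $\gamma^*\varphi=\epsilon(\gamma)\varphi$
for all $\gamma\in\Gamma$. Since $\delta$ anti-commutes with $\diag(1,\,-1)$,
the forms
\[
\Phi\,=\,r\diag(\varphi,\,-\varphi)\, ,\qquad
\Phi^*\,=\,r\diag(\overline\varphi,\,-\overline\varphi)
\]
descend to $V_0$ for every $r>0$.

\begin{proposition}\label{prop:Higgs}
For all but countably many $r>0$, the family
$\nabla^\lambda=\nabla_0+\lambda^{-1}\Phi-\lambda\Phi^*$ is a lift of an
irreducible, admissible, $\tau$-positive section.
\end{proposition}

\begin{proof}
On $\widetilde\Sigma$ we have
\[
\nabla^\lambda\,=\,d+\diag(\alpha_\lambda,\,-\alpha_\lambda)\, ,\qquad
\alpha_\lambda\,=\,r\lambda^{-1}\varphi-r\lambda\overline\varphi\, .
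\]
The form $\alpha_\lambda$ is closed, and
$\overline{\alpha_\lambda}=\alpha_{-\overline\lambda^{-1}}$. So the connections
are flat and satisfy \eqref{real}. A $\Phi$-invariant line subbundle of $V_0$
would pull back to a coordinate axis, which is impossible as $\delta$ exchanges
the axes. Thus $(\dbar^{\nabla_0},\,\Phi)$ is stable.

Suppose that some $\nabla^\lambda$ has a parallel line subbundle. Its pull-back
is again not an axis, so it has slope $e^{-2h}$ for a primitive $h$ of
$\alpha_\lambda$. The slope descends to $\widehat\Sigma$, because
$R_0(\ker\epsilon)=\{\pm\Id\}$. Therefore $[\alpha_\lambda]$ lies in the
countable set $\pi\ii H^1(\widehat\Sigma,\,\Z)$. The classes $[\varphi]$ and
$[\overline\varphi]$ are linearly independent, since
$\int_{\widehat\Sigma}\varphi\wedge\overline\varphi\neq0$. Hence
$[\alpha_\lambda]$ determines $r\lambda^{-1}$ and $r\lambda$, and with them
their product $r^2$. It follows that, for $r$ outside a countable set, all the
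$\nabla^\lambda$ are irreducible. Now apply Lemma \ref{lem:real}.
\end{proof}

\begin{remark}
The connection $\nabla_0$ is unitary, $\Phi$ is holomorphic, and
$F^{\nabla_0}-[\Phi\wedge\Phi^*]=0$ because both terms vanish. Furthermore,
$\delta$ defines a parallel automorphism of $V_0$ which squares to $-\Id$ and
anti-commutes with $\Phi$. These are the equations for an equivariant harmonic
map to the $2$-sphere, for which \cite{BHR} obtains other solutions by means of
a deformation argument.
\end{remark}

\end{document}
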